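\documentclass[a4paper,british]{article}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Lm}{\mathrm{L}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\lst}{\lambda_{\mathrm{state}}}
\newcommand{\lsy}{\lambda_{\mathrm{symbol}}}

\title{Symbols beat states in the Busy Beaver game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S(n,m)$ be the longest running time, on a blank tape, of a halting Turing machine with $n$ states and $m$ symbols. Exchanging $n$ and $m$ does not change the number of machines. Yet in the three cases that known values decide, the machines with more symbols run longer.

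We prove that this advantage persists and becomes uncomputably large: for every $k\ge 2$ and every computable $f$, we have $S(k,m)>f(S(m,k))$ for all large $m$. We also determine its order: machines with $k$ symbols need $m+\Theta(m/\log m)$ states to catch up with machines that have $k$ states and $m$ symbols.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main Result}

Is a tape symbol worth more than a state? If so, how much more, and where does the difference come from?

Rad\'o's Busy Beaver game \cite{Rado}, extended to arbitrary alphabets \cite{Brady}, makes these questions precise. Among the machines with $n$ states and $m$ symbols that halt on a blank tape, let $S(n,m)$ be the largest number of steps and $\Sigma(n,m)$ the largest number of non-blank symbols left at the end. There are $(2nm+1)^{nm}$ competitors, a number symmetric in $n$ and $m$. The scores are not symmetric. With the determination of $S(5,2)$ by the bbchallenge Collaboration \cite{BB5}, three comparisons are settled, and symbols win all three; see Table~\ref{tab:known}. The next ones, $S(2,6)$ against $S(6,2)$ and $S(3,4)$ against $S(4,3)$, involve classes that contain open Collatz-like problems \cite{BB5}.

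\begin{table}[h]
\centering
\begin{tabular}{cll}
\toprule
$m$ & $m$ states, 2 symbols & 2 states, $m$ symbols\\
\midrule
3 & $21$ & $38$\\
4 & $107$ & $3{,}932{,}964$\\
5 & $47{,}176{,}870$ & $>10\uparrow\uparrow 4$\\
\midrule
large & $S(m,2)$ & $>f(S(m,2))$ for any given computable $f$\\
\bottomrule
\end{tabular}
\caption{Busy Beaver values on the two sides of the diagonal. The first three rows are taken from \cite{BB5}. The last row is Theorem~\ref{th:main}.}\label{tab:known}
\end{table}

We settle the comparison far out along every row and column of the landscape, without knowing any of the values involved.

\begin{theorem}\label{th:main}
For every $k\ge2$ there is $\varepsilon>0$ such that, for every computable $f:\mathbb N\to\mathbb N$ and all large $m$,
\[
\Sigma(k,m)>f\Bigl(S\bigl(m+\lfloor \varepsilon m/\ln m\rfloor,\,k\bigr)\Bigr).
\]
For $k=2$ one can take $\varepsilon=1/100$.
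\end{theorem}

We have $\Sigma\le S$, both functions are nondecreasing in each argument, and $f$ may be replaced by a larger increasing function. Hence $S(k,m)>f(S(m,k))$ and $\Sigma(k,m)>f(\Sigma(m,k))$ for all large $m$. For instance, $S(2,m)$ eventually exceeds the Ackermann function of the classical Busy Beaver value $S(m,2)$.

The handicap $m/\ln m$ has the right order:

\begin{theorem}\label{th:rate}
For every $k\ge2$, the least $n$ with $S(n,k)\ge S(k,m)$ is $m+\Theta(m/\log m)$.
\end{theorem}

\paragraph{Challenges.} Up to renaming, a machine on either side is described by $(k-1)m\log_2m+O(m)$ bits. The leading terms agree, so the comparison depends on the linear term. We must therefore show that a machine with $m$ states wastes a linear number of bits of its table, and that a machine with $m$ symbols can read its own table with a strictly smaller loss. The second task includes reading the directions of the moves, while the head is being sent to either side by the very transitions under inspection.

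\paragraph{Related Work.} Shannon \cite{Shannon} showed how to trade states for symbols and symbols for states, and discussed the symmetry between them. Using his construction, Petersen \cite{Petersen} proved $S(2,4nm+5m)>S(n,m)$, so that $8n+10$ symbols beat $n$ binary states. Further conversions are given in \cite{Vielhaber}. Harland \cite{Harland} observed that the two sides have equally many machines and that Tree Normal Form breaks this symmetry. We know of no earlier proof of $S(k,m)>S(m,k)$ for infinitely many pairs.

The idea that a machine can read data from its own transition targets is due to Ben-Amram and Petersen \cite{BP}, and is called \emph{introspection} in \cite{YA}. Petersen \cite{Petersen} used it to show that one more symbol increases the scores when the number of states is large. That method gives up a linear number of bits, which is the quantity at stake here. It does give the upper bound in Theorem~\ref{th:rate}. We also use Shannon's two-state simulation, Moore's experiments on automata \cite{Moore}, and the configuration model \cite{Bollobas}. The proofs below are self-contained.

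\paragraph{Structure of the proof.} One kind of labelled graph describes the machines on both sides (Section~\ref{sec:TM}). In Section~\ref{sec:states} we show that every $n$-state champion occurs in a computable list of at most $((k-1)n)!\,\lst^n$ graphs. In Section~\ref{sec:reading} we build a $k$-state machine that identifies the behaviour of a graph stored in its own alphabet, provided the graph is \emph{readable}. In Section~\ref{sec:symbols} we show that readable graphs with $m$ nodes have at least $((k-1)m)!\,\lsy^m$ behaviours, with $\lsy>\lst$. There are thus enough behaviours to name every machine on the other side, including its champion. Section~\ref{sec:results} concludes.

\subsection{Discussion}

\paragraph{Why symbols win.} A machine that steps right and then left reads the symbol it has just written. A state entered only in this way may never see some symbols, and then part of its row is useless. A symbol can instead be placed in a test cell and visited in any state. Symbols have a defect of their own, described in Section~\ref{sec:overview}, but it is the cheaper one. For $k=2$, the number of complete graphs with $m$ reachable nodes is $m!\,(c+o(1))^m$ with $c\approx98.8$ \cite{Korshunov,BN}. We obtain $\lst=88.8$ and $\lsy=89.7$, and claim neither to be optimal.

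\paragraph{Tree Normal Form.} A machine in the enumeration of \cite{BB5} executes all of its defined transitions. So Section~\ref{sec:states} also shows that, for $n$ states and two symbols, this enumeration has at most $n!\,88.8^n$ members when $n$ is large. This is exponentially fewer than one gets by removing only unreachable states and renamings.

\subsection{Future Work}

Our threshold for $m$ depends on $k$ and $f$ and has not been computed. We do not prove $S(k,m)>S(m,k)$ for \emph{all} $2\le k<m$, and we say nothing new about small open values such as $S(6,2)$. Aaronson's conjecture \cite{Aaronson} that $S(n+1,2)>2^{S(n,2)}$ for large $n$ is not settled here either: one extra state supplies only $O(\log n)$ bits, far below the linear margin that we exploit.

\section{Turing machines}\label{sec:TM}

We follow the conventions of \cite{BB5}. The tape is infinite in both directions and initially blank. The transition function is partial, and a machine halts when it meets an undefined transition; this counts as a step. Throughout, $k\ge2$ is fixed and $K=\{0,\dots,k-1\}$.

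\paragraph{Tables.} A \emph{table} is a finite set of \emph{nodes}. Each node has $k$ slots, numbered by $K$, and each slot is either \emph{missing} or holds an \emph{edge}. An edge has a target node and a \emph{label} in $\{\Lm,\Rm\}\times K$. We speak of $\Lm$-edges and $\Rm$-edges according to the direction in the label. A table is \emph{complete} if no slot is missing. A \emph{rooted} table has a distinguished node, and it is \emph{accessible} if every node can be reached from the root. An accessible table has no nontrivial automorphism.

Suppose edge $a$ of node $v$ has target $w$ and label $(d,b)$. It can be read in two ways.
\begin{itemize}
\item \textbf{By states:} in state $v$, reading $a$, write $b$, move in direction $d$ and enter state $w$.
\item \textbf{By symbols:} in state $a$, reading $v$, write $w$, move in direction $d$ and enter state $b$.
\end{itemize}
In the first reading, the root is the initial state and $0$ is the blank. In the second, $0$ is the initial state.

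\paragraph{Behaviours.} In a complete table, a word over $K$ determines a path from each node $v$. The \emph{behaviour} of $v$ is the map that sends each word to the sequence of labels on its path. Two nodes, possibly in different tables, are \emph{equivalent} if they have the same behaviour. If both tables have at most $N$ nodes, inequivalent nodes are separated by a word of length at most $N^2$, because a shortest such word never starts two of its steps from the same pair of nodes. In particular, equivalence is decidable.

\paragraph{Constants.} Let $\rho$ be the positive solution of $\rho=k(1-e^{-\rho})$, and put
\begin{equation}\label{eq:const}
\tau_0=\frac1{e^\rho-1},\qquad
\Phi_0=\frac{\tau_0\,(k-1)^{k-1}}{(1+\tau_0)^k},\qquad
\Lambda_k=\frac{(2k)^k-k}{\Phi_0}.
\end{equation}
Note that $\rho(1+\tau_0)=k$. For $k\ge3$, the constant $\Lambda_k$ will separate the two sides.

\section{Enumerating machines with many states}\label{sec:states}

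\subsection{Wasted transitions}

In this section tables are accessible and are read by states. A node is \emph{private} if it is not the root and has exactly one incoming edge. All other nodes are \emph{hubs}. A node is \emph{$d$-tight} if it is not the root, all of its incoming edges have direction $d$, and some symbol is written by none of them. Every private node is tight.

\begin{definition}
An accessible table is \emph{admissible} if, whenever an edge leads from a $d$-tight node to a private node and has the direction opposite to $d$, that private node has a missing slot. Let $A(n)$ be the number of admissible tables with at most $n$ nodes, up to isomorphism.
\end{definition}

\begin{lemma}\label{lem:trim}
Every machine with $n$ states and $k$ symbols has the same run on the blank tape as some admissible table with at most $n$ nodes.
\end{lemma}

\begin{proof}
Keep only the states that are visited and the transitions that are executed. The run is unchanged and the table is accessible. Suppose an edge of direction opposite to $d$ leads from a $d$-tight node $p$ to a private node $q$. Neither node is the root. So the two steps before any visit to $q$ are an incoming edge of $p$, followed by this edge. They move in opposite directions, so $q$ reads a symbol written by an incoming edge of $p$. Some symbol is therefore never read in state $q$, and its slot is missing.
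\end{proof}

\subsection{Counting theorem}

Let $\pi_i$ be the probability that $i$ independent uniform labels all have the same direction and omit some symbol.

\begin{theorem}\label{th:upper}
For $x,\tau>0$, put
\[
a=(1+\tau)^k,\quad b=(1+\tau/2)^k,\quad t=\frac{\tau}{b},\quad
W=\sum_{i\ge2}\frac{x^i}{i!}\bigl(\pi_i b+(1-\pi_i)a\bigr).
\]
Assume $tW<x$, and let $\Phi=t\,(x-tW)^{k-1}$. If $\lambda>(2k)^k/\Phi$, then $A(n)\le((k-1)n)!\,\lambda^n$ for all large $n$.
\end{theorem}

\begin{proof}
For $\eta>0$ put $a'=(1+\eta+\tau)^k$ and $b'=(1+\eta+\tau(1+k\eta)/2)^k$. Define $W'$ as $W$, with $a',b'$ in place of $a,b$. By continuity we can choose $t'$ slightly below $t$, and then $\eta$ small, so that
\[
t'b'\le\tau,\qquad t'W'<x,\qquad \frac{(2k)^k}{t'(x-t'W')^{k-1}}<\lambda .
\]

\emph{Trees.} In an admissible table, remove every edge whose target is a hub, together with its label, and call the vacated slot \emph{open}. By accessibility, what remains is a forest with one tree for each hub. Give a tree a weight: a factor $t'$ for each private node, $\eta$ for each missing slot, and $1/(2k)$ for each edge.

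Consider the trees of height at most $h$ that can hang from a private node, this node included, without violating admissibility. Let $T_h$ be their total weight. By symmetry it does not depend on the label of the edge entering the top node. Let $T_h'$ be the weight of those whose top node has a missing slot, and set $T_{-1}=T'_{-1}=0$.

The top node is tight. Each of its slots is open, or missing, or holds an edge in the same direction, or holds an edge in the opposite direction. In the last case the child must have a missing slot. With $s_h=1+\eta+T_{h-1}/2+T'_{h-1}/2$, this gives
\[
T_h=t's_h^k,\qquad T'_h\le t'k\eta\,s_h^{k-1}\le k\eta\,T_h .
\]
By induction, $T_h\le t'b'\le\tau$ for all $h$. Hence the trees that can hang from a hub have total weight at most $b'$ if the hub is tight, and at most $a'$ otherwise.

\emph{Assembly.} Let $A_{s,u}$ count the admissible tables with exactly $n$ nodes, $s$ hubs and $u$ missing slots. They have $E=(k-1)n+s-u$ open slots. Number the hubs, starting with the root. The $(s-1)!$ numberings give distinct objects, and each puts the open slots in a definite order. A numbered table is determined by:
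\begin{itemize}
\item the in-degrees $i_1,\dots,i_s$ of the hubs;
\item for each hub, the sequence of its incoming labels, which determines whether it is tight;
\item for each hub, its tree;
\item a map from open slots to hubs with these in-degrees, for which there are $E!/\prod_j i_j!$ choices.
\end{itemize}
Give each edge into a hub the weight $x/(2k)$, and attach the factor $1/i_j!$ to hub $j$. Summed over the first three items, the root contributes at most $a'e^x$ and each other hub at most $W'$. Therefore
\[
(s-1)!\,A_{s,u}\,(2k)^{-(kn-u)}\,t'^{\,n-s}\,\eta^u\,\frac{x^E}{E!}\le a'e^x\,W'^{\,s-1}.
\]

Put $D=(k-1)n$, so that $E+u=D+s\ge n$. The sequence $j!\,(\eta/x)^j$ is log-convex, and for large $n$ its value at $j=D+s$ exceeds its value at $j=0$. It is thus maximal on $[0,D+s]$ at the right end, which gives $E!\,x^{-E}\eta^{-u}\le(D+s)!\,x^{-(D+s)}$. Summing over $u\le kn$ and $s\le n$,
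\[
\sum_{s,u}A_{s,u}\le O(n^2)\,\frac{(2k)^{kn}\,D!}{t'^{\,n}x^D}\sum_{s\ge0}\binom{D+s}{s}\Bigl(\frac{t'W'}{x}\Bigr)^{s}
=O(n^2)\,D!\left(\frac{(2k)^k}{t'(x-t'W')^{k-1}}\right)^{n}.
\]
Including the smaller tables costs another factor $O(n)$.
\end{proof}

\subsection{Parameters and results}

\begin{lemma}\label{lem:state}
We have $A(n)\le((k-1)n)!\,\lst^n$ for all large $n$, where $\lst=88.8$ if $k=2$, and $\lst$ is some number below $\Lambda_k$ if $k\ge3$.
\end{lemma}

\begin{proof}
\emph{Case $k=2$.} Here $\pi_i=4^{1-i}$, so
\[
W=a(e^x-1-x)-4(a-b)(e^{x/4}-1-x/4).
\]
Take $x=4/3$ and $\tau=0.29$. Then $a=1.6641$, $b=1.311025$, $0.2212<t<0.22121$ and $W<2.3422$. Hence $x-tW>0.8152$, so $\Phi>0.1803$ and $16/\Phi<88.75$.

\emph{Case $k\ge3$.} Here $\pi_2=1/2$, so $W\le a(e^x-1-x)-(a-b)x^2/4$. Take $x=\rho$ and $\tau=\tau_0$, and write $a/b=1+g$. Bernoulli's inequality, applied to $b/a$ and to $a/b$, gives
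\begin{equation}\label{eq:g}
\frac{g}{1+g}\le\frac{k\tau}{2(1+\tau)}=\frac{\rho\tau}2<\frac12,
\qquad g\ge\frac{k\tau}{2+\tau}.
\end{equation}
So $g<1$. Also $1+g\ge1+\tau/2$, and hence $g(1+g)\ge k\tau/2$.

Using $\tau(e^\rho-1)=1$ and $\rho+\rho\tau=k$, we get
\[
x-tW\ge k-1-y,\qquad\text{where }y=g\,(1-\tau\rho-\tau\rho^2/4)<1 .
\]
Since $t=(1+g)\tau/a$, Bernoulli's inequality and \eqref{eq:g} give
\[
\frac{\Phi}{\Phi_0}\ge(1+g)(1-y)
=1-g^2+g(1+g)\,\tau\Bigl(\rho+\frac{\rho^2}4\Bigr)\ge1+\kappa,
\qquad \kappa=\frac{k\tau^2\rho(2+\rho)}8 .
\]
To obtain $(2k)^k/\Phi<\Lambda_k$, it suffices that $\kappa>k/((2k)^k-k)$.

For $k=3$ we have $2.8<\rho<2.85$ and $\tau>0.06$, so $\kappa>0.018>1/71$. For $k\ge4$ we have $3<\rho<k$ and $\tau>e^{-k}$. Then $\kappa>\frac{15}8ke^{-2k}$, whereas $k/((2k)^k-k)<1.01\,k\,8^{-k}<1.01\,ke^{-2k}$.
\end{proof}

\section{Reading a table stored in the alphabet}\label{sec:reading}

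\subsection{Overview}\label{sec:overview}

We now read tables by symbols. Place a node in one tape cell, the \emph{test cell}. Visiting this cell in state $a$ applies edge $a$, and the head leaves to the left or to the right in a state given by the label. We put a small program on each side to catch the head and send it back.

The two programs cannot communicate except through the test cell, which causes two difficulties. First, what the right program learns must be brought over to the left. For this we make every test end in a known pair of nodes that serves as a channel.

Second, the programs have no common clock. Suppose an $\Lm$-edge leads to a node whose edges all carry the same label $(\Rm,q)$. The cell then consults its left neighbour and its right neighbour in turn, and the second question does not depend on the first answer. A cell that asks in the opposite order can look the same to both. This is the familiar insensitivity of Kahn networks to scheduling \cite{Kahn}. We forbid one of the two orders.

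\begin{definition}\label{def:readable}
A complete rooted table is \emph{readable} if it satisfies the following conditions.
\begin{itemize}
\item[(R1)] It contains the \emph{channel}, consisting of two nodes $\zeta_0,\zeta_1$. Every edge of $\zeta_b$ points to $\zeta_{1-b}$. Edge $0$ of $\zeta_b$ has label $(\Lm,b)$ and its other edges have label $(\Rm,b)$. From every node of the table, the edges numbered $0$ lead to the channel.
\item[(R2)] For every $\Lm$-edge $e$ and every $q\in K$, there is a path that starts with $e$, continues with zero or more $\Lm$-edges, and ends with an $\Rm$-edge whose label is not $(\Rm,q)$.
\end{itemize}
Let $B(m)$ be the number of distinct behaviours of roots of readable tables with at most $m$ nodes.
\end{definition}

The $\Lm$-edges of the channel satisfy (R2). Enumerate the readable tables by increasing size, in some computable order, and list the behaviours of their roots without repetition. The \emph{position} of a behaviour in this list can be computed from any readable table that has it. Tables with at most $m$ nodes realise exactly the positions $1,\dots,B(m)$.

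\subsection{Dialogues}

A \emph{dialogue} on a complete rooted table involves two players, $\Lm$ and $\Rm$, each with a word over $K$ as a \emph{script}. The current node is initially the root, and $\Lm$ has the first turn. The player whose turn it is plays the next letter $a$ of its script, and the current node moves along edge $a$. If this edge has label $(d,q)$, then player $d$ receives the \emph{message} $q$ and has the next turn. The dialogue stops when a player has the turn and no letter left.

\begin{lemma}\label{lem:dialogue}
Let $T,T'$ be readable tables with at most $N$ nodes and inequivalent roots. There are scripts $\alpha,\beta$ of total length at most $N^2+N$, a player and an index $i$ with the following property. In the dialogues on $T$ and on $T'$ this player receives an $i$-th message, and the two messages differ.
\end{lemma}

\begin{proof}
Take a shortest word separating the roots. The labels along it agree except at the last letter. Its letters are therefore divided between the players in the same way for both tables, which defines $\alpha$ and $\beta$. If the last two labels have the same direction, they deliver different messages to the same player, and we are done.

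Otherwise, say that the last edge is an $\Lm$-edge $e$ in $T$ and has label $(\Rm,q)$ in $T'$. Take a shortest path given by (R2) for $e$ and $q$. Append to the script of $\Lm$ the letters of this path after $e$; there are at most $N$ of them. After the common part of the two dialogues, the next message to $\Rm$ is $q$ on $T'$ and is different from $q$ on $T$.
\end{proof}

\subsection{Controllers}

A \emph{controller} is a Turing machine with arbitrary finite state set and alphabet, started on a blank tape, which never goes to the right of its initial cell. It works with a complete table $T$, whose nodes are additional tape symbols, and with two \emph{wall} symbols $\omega_\Lm,\omega_\Rm$. It has two extra abilities.
\begin{enumerate}
\item It may write a wall symbol, or one of two designated nodes of $T$. Its ordinary moves never enter a cell that holds a wall or a node.
\item When standing on side $d$ of an adjacent cell that holds a node, it may execute $\mathrm{call}(d,a)$. This writes $\omega_d$ in the current cell and replaces the node by the target of its edge $a$. If that edge has label $(d',q)$, the head goes to the adjacent cell on side $d'$, which must hold $\omega_{d'}$. The controller overwrites this wall by a reserved symbol $\#$, moves one cell in direction $d'$, and resumes in a designated state $r(d',q)$.
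\end{enumerate}

\begin{lemma}\label{lem:shannon}
For every controller there is a constant $c$ such that, for every $T$, the controller working with $T$ is simulated by a machine with $k$ states and at most $|T|+c$ symbols. If the controller halts, so does the machine, and with at least as many non-blank cells.
\end{lemma}

\begin{proof}
We adapt Shannon's construction \cite{Shannon}. Number the controller's states $1,\dots,h$, with $1$ initial. The machine's symbols are the controller's own symbols, the walls, the nodes, and symbols $\langle\gamma,d,i\rangle^\pm$ with $d\in\{\Lm,\Rm\}$ and $1\le i\le h$. Here $\gamma$ is one of the controller's symbols, or, in the case of the sign $-$, also a wall or a designated node. The blank is the controller's blank.

To \emph{execute} the instruction ``write $\gamma$, move $d$, enter $i$'' means to write $\langle\gamma,d,i\rangle^-$, move in direction $d$, and enter state $0$ if $d=\Lm$ and state $1$ if $d=\Rm$. To execute $\mathrm{call}(d,a)$ means to write $\omega_d$, move in the direction opposite to $d$, and enter state $a$. The transitions are as follows; in the first two rows $\gamma$ is one of the controller's own symbols.
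\[
\begin{array}{lll}
\toprule
\text{state}&\text{symbol}&\text{write, move, next state}\\
\midrule
0&\gamma&\langle\gamma,\Rm,1\rangle^+,\ \Rm,\ 1\\
1&\gamma&\langle\gamma,\Lm,1\rangle^+,\ \Lm,\ 0\\
0,1&\langle\gamma,d,i\rangle^-,\ i\ge2&\langle\gamma,d,i-1\rangle^-,\ d,\ 1\\
0,1&\langle\gamma,d,1\rangle^-&\gamma,\ d,\ 0\\
1&\langle\gamma,d,i\rangle^+,\ i<h&\langle\gamma,d,i+1\rangle^+,\ d,\ 0\\
0&\langle\gamma,d,i\rangle^+&\text{execute the controller's instruction for }(i,\gamma)\\
q\in K&\omega_d&\text{execute ``write $\#$, move $d$, enter $r(d,q)$''}\\
a\in K&\text{a node}&\text{its edge $a$, read by symbols}\\
\bottomrule
\end{array}
\]
All other transitions are undefined, as is the sixth row when the controller halts.

After an ordinary instruction, the head bounces between the old cell and the new one. The counter in the old cell falls from $i$ to $1$ while the counter in the new cell rises from $1$ to $i$. The old cell then receives its final symbol and the next instruction is executed. Calls are carried out by the last two rows.

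On the blank tape, the first two steps use the first two rows. They bring the head back to the initial cell, in state $0$, on $\langle\text{blank},\Rm,1\rangle^+$, and the simulation begins. The cell to the right is spoiled, but it is never visited again.
\end{proof}

\subsection{Reading theorem}

\begin{theorem}\label{th:reading}
For every partial computable $\varphi:\mathbb N\to\mathbb N$ there is a constant $c$ such that, whenever $1\le j\le B(m)$ and $\varphi(j)$ is defined,
\[
\Sigma\bigl(k,\ m+\lceil\log_2m\rceil+c\bigr)>\varphi(j).
\]
\end{theorem}

\begin{proof}
Let $T$ be a readable table with at most $m$ nodes whose root behaviour has position $j$. Add a separate chain of $\ell=\lceil\log_2m\rceil$ nodes. All edges of a chain node point to the next one and have label $(\Lm,0)$, except that those of the last node are loops with label $(\Lm,1)$. The designated nodes are the first chain node and the root of $T$. We describe a controller that depends only on $k$ and $\varphi$.

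\emph{Bounding the size.} The controller writes the first chain node, steps to its left, and repeats $\mathrm{call}(\Lm,0)$ until it receives the message $1$. It now knows $\ell$. It sets $N=2^\ell\ge m$, $H=N^2+N$ and $Z=(H+1)(N+1)$.

\emph{Experiments.} An experiment is specified by scripts $\alpha,\beta$ of total length at most $H$, an index $i\le H$, and $q\in K$. It is the following extension of the dialogue.
\begin{itemize}
\item Player $\Lm$ plays $\alpha$, padded with zeros to length $Z$. It then plays the letter $1$ on its next $Z+3$ turns, and waits for one last message.
\item Player $\Rm$ plays $\beta$, padded with zeros to length $Z$. By then it has received $Z\ge i$ messages. If the $i$-th was $q$, it continues with $1,0,1,0,\dots$, and otherwise with $0,0,0,\dots$.
\end{itemize}
Among the first $Z$ letters played in total, at most $H$ are nonzero, so $N$ consecutive ones are zero. By (R1), from then on the current node is in the channel. There, the letter $0$ gives the turn to $\Lm$ and the letter $1$ gives it to $\Rm$. Player $\Rm$ plays $0$ infinitely often, so it always returns the turn, and the experiment ends with the turn at $\Lm$.

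Each of the final $Z+3$ letters of $\Lm$ starts a round in which $\Rm$ plays at least once. In the last two rounds $\Rm$ has therefore finished its padded script. Such a round has three edges if the $i$-th message to $\Rm$ was $q$, and two edges otherwise. Every edge exchanges $\zeta_0$ and $\zeta_1$. So the last two messages to $\Lm$ differ exactly when the $i$-th message to $\Rm$ was $q$. The \emph{outcome} of the experiment is this bit, together with the $i$-th message to $\Lm$.

To perform an experiment, the controller moves its own data far enough to the left. In the vacated cells it writes, from right to left, the instructions and workspace of $\Rm$, then $\omega_\Rm$, then the root of $T$. Player $\Rm$ needs only a finite stretch of tape, of a length computable in advance, and is run by the part of the controller entered through the states $r(\Rm,\cdot)$. Player $\Lm$ is run through the states $r(\Lm,\cdot)$ and has the whole half-line to the left. Letters are played by calls. After each experiment, as after measuring the chain, the test cell and everything to its right are abandoned.

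\emph{Decoding.} The controller performs all the finitely many experiments. By simulation, it then finds a readable table with at most $N$ nodes that gives the same outcomes. One exists, namely $T$. Each experiment begins with the dialogue for $(\alpha,\beta)$, so by Lemma~\ref{lem:dialogue} the root of any such table is equivalent to that of $T$. The controller can thus compute $j$. It computes $\varphi(j)$, writes $\varphi(j)+2$ non-blank symbols and halts. Lemma~\ref{lem:shannon} finishes the proof.
\end{proof}

\section{Enumerating readable tables}\label{sec:symbols}

\subsection{Layouts}

In this section tables are complete, with node set $\{1,\dots,m\}$. The \emph{pattern} of a node is the $k$-tuple of its labels. A pattern, and any node that has it, is \emph{blind} if its labels all equal the same $(\Rm,q)$. There are $k$ blind patterns. We first count tables in which no $\Lm$-edge points to a blind node, and then repair them to make them readable.

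Fix $\Delta\ge1$ and $\gamma>0$. A \emph{layout} prescribes the pattern of each node, its in-degree (between $1$ and $\Delta$), and a set of \emph{flagged} $\Rm$-edges. We require that:
\begin{itemize}
\item the in-degrees sum to $km$, and those of the blind nodes sum to the number of flagged edges;
\item each non-blind pattern occurs at least $\gamma m$ times;
\item either no node is blind, or each blind pattern occurs at least $\gamma m$ times.
\end{itemize}
The \emph{tables of the layout} are those with these patterns and in-degrees in which the flagged edges are exactly the edges into blind nodes. A table belongs to at most one layout.

\begin{definition}
A table is \emph{tame} if each of the following is at most $m^{2/3}$:
\begin{itemize}
\item[(a)] the number of cycles formed by the edges numbered $0$;
\item[(b)] the least size of a set of nodes from which every node can be reached;
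\item[(c)] the number of $\Lm$-edges that fail (R2);
\item[(d)] the number of nodes that are equivalent to another node.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:tame}
For fixed $\Delta,\gamma$ and all large $m$, at least half of the tables of any layout are tame.
\end{lemma}

\begin{proof}
Give each node as many \emph{sockets} as its in-degree. Match the flagged edges uniformly at random with the sockets of blind nodes, and the other edges with the other sockets. Each table of the layout arises from equally many matchings, so the table is uniform.

Reveal the matched pairs one at a time. Each nonempty class has at least $\gamma m$ sockets. So the following hold, conditionally on the past, as long as $O(\sqrt m)$ pairs have been revealed.
\begin{itemize}
\item A new edge points to a given node with probability $O(1/m)$. A new socket is filled from a given node with probability $O(1/m)$.
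\item For any pattern that occurs in its class, a new edge points to a previously unseen node of that pattern with probability at least $\gamma'=\gamma/(2k)$.
\end{itemize}
By Markov's inequality, it suffices to show that each of (a)--(d) has expectation $O(\sqrt m)$.

(a) A given node lies on such a cycle of length at most $\sqrt m$ with probability $O(1/\sqrt m)$. The cycles are disjoint, so at most $\sqrt m$ of them are longer.

(b) Let the \emph{parent} of a node be the source of the edge in its first socket. A set containing one node from each cycle of the parent map reaches every node. These cycles are counted as in (a), revealing sockets instead of edges.

(c) Put $\ell=\lceil\ln^2m\rceil$, and say that a \emph{collision} occurs when a revealed edge points to a node already seen. In $O(\ell)$ steps this has probability $O(\ell^2/m)$. Suppose the $\Lm$-edge $e$ fails (R2) for $q$. Every node reached by $e$ and further $\Lm$-edges is non-blind, and all its $\Rm$-edges have label $(\Rm,q)$. Such a node must have an $\Lm$-edge.

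Starting with $e$, follow the lowest-numbered $\Lm$-edge at each step. Either there is a collision within $\ell$ steps, or we meet $\ell$ new nodes, none of which has an $\Rm$-edge with a label other than $(\Rm,q)$. The probability is at most
\[
\theta=O(\ell^2/m)+(1-\gamma')^\ell=O(\ell^2/m).
\]
Summing over $e$ and $q$, the expectation of (c) is $O(\ell^2)$.

(d) Fix nodes $u\ne v$. Follow the edges numbered $0$ from $u$ and from $v$, alternately, for $\ell$ steps each, stopping at the first collision. At each step, with probability at least $\gamma'$, the new node on the side of $v$ differs from the one on the side of $u$ in the label of edge $0$. So the probability of finding no difference is at most $\theta$.

Now do the same with the edges numbered $1$, none of which has been revealed. The conditional probability of finding no difference is again $O(\ell^2/m)$. Hence $u$ and $v$ are equivalent with probability $O(\ell^4/m^2)$, and the expectation of (d) is $O(\ell^4)$.
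\end{proof}

\subsection{Repair theorem}

\begin{theorem}\label{th:repair}
If there are $X$ tame tables on $\{1,\dots,m\}$ with all in-degrees at most $\Delta$, then
\[
B\bigl(m+\lceil3m^{2/3}\rceil+2\bigr)\ge\frac{X}{m!\;m^{O(m^{2/3})}},
\]
where the implied constant depends only on $\Delta$.
\end{theorem}

\begin{proof}
From such a table $T$ we build a readable table $T^*$. Add the channel. \emph{Cut} one edge in each cycle of edges numbered $0$, and also every $\Lm$-edge that fails (R2). A cut edge keeps its label, but now points to a new node of its own, called a \emph{junction}. Edge $1$ of the junction points to the old target, and its other edges point to $\zeta_0$.

Choose $v_1,\dots,v_r$ as in (b), and add \emph{directory} nodes $d_1,\dots,d_r$. Edge $1$ of $d_i$ points to $v_i$. For $i<r$, edge $0$ of $d_i$ points to $d_{i+1}$. All remaining directory edges point to $\zeta_0$. In junctions and directory nodes, edge $0$ has label $(\Rm,0)$ and the other edges have label $(\Rm,1)$. The root is $d_1$. We have added at most $3m^{2/3}+2$ nodes.

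\emph{The table $T^*$ is readable.} From any node of $T$, the edges numbered $0$ lead to a junction and then to the channel, so (R1) holds. A junction has $\Rm$-edges with two different labels, so cut $\Lm$-edges satisfy (R2). For an uncut $\Lm$-edge, a path witnessing (R2) in $T$ either keeps its labels in $T^*$ or is diverted into a junction, where it can be completed.

\emph{The behaviour of $d_1$ determines the set $\mathcal B(T)$ of behaviours of the nodes of $T$.} A node of $T^*$ is in the channel exactly when edge $0$ is an $\Lm$-edge at this node and at every node reachable from it. Indeed, every other node is, or reaches, a junction or a directory node. So membership in the channel depends only on behaviour.

We can therefore find the end of the directory. We can also tell whether an edge out of a node of $T$ has led to a junction, since this happens exactly when edge $0$ of its target points into the channel. Taking edge $1$ at each junction and ignoring its label, we recover the behaviours of $v_1,\dots,v_r$ in $T$. These determine the behaviours of all nodes of $T$.

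\emph{Few tables share the same $\mathcal B(T)$.} Call a node \emph{repeated} if it is equivalent to another node. There are $m^{O(m^{2/3})}$ ways to choose the repeated nodes and their behaviours, and at most $m!$ ways to assign distinct behaviours to the other nodes. These choices determine all labels, and the behaviour of the target of every edge. They thus determine all targets, except for the at most $\Delta m^{2/3}$ edges into repeated nodes. Each of these has at most $m$ possibilities.
\end{proof}

\subsection{Parameters and results}

For $\mu>1$, put
\[
\sigma(\mu)=\min_{y>0}\bigl(\ln(e^y-1)-\mu\ln y\bigr).
\]
The minimum is attained where $y=\mu(1-e^{-y})$.

Consider maps from a set of size $\mu s$ onto a set of size $s$ under which $p_is$ points have exactly $i$ preimages, where $(p_i)$ is a fixed distribution on the positive integers with finite support and mean $\mu$. By Stirling's formula their number is
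\begin{equation}\label{eq:surj}
\frac{s!}{\prod_i(p_is)!}\cdot\frac{(\mu s)!}{\prod_i(i!)^{p_is}}
=(\mu s)!\,\exp\Bigl(s\sum_ip_i\ln\frac1{p_i\,i!}+o(s)\Bigr).
\end{equation}
For the minimising $y$, the distribution $p_i=y^i/(i!\,(e^y-1))$ has mean $\mu$ and makes the last sum equal to $\sigma(\mu)$. For rational $\mu$ we can truncate it and adjust it slightly. This gives rational distributions of finite support and mean $\mu$ for which the sum is as close to $\sigma(\mu)$ as we like.

\begin{lemma}\label{lem:symbol}
We have $B(m)\ge((k-1)m)!\,\lsy^m$ for all large $m$, where $\lsy=89.7$ if $k=2$, and $\lsy$ is any positive number below $\Lambda_k$ if $k\ge3$.
\end{lemma}

\begin{proof}
We count the tables of all layouts with certain fixed frequencies, taking $m$ to be a multiple of their common denominator. Lemma~\ref{lem:tame} and Theorem~\ref{th:repair} then give a lower bound for $B$, at the cost of dividing by $m!\,e^{o(m)}$. Changing $m$ by $O(m^{2/3})$ changes $((k-1)m)!\,\lsy^m$ by a factor $e^{o(m)}$, so the bound extends to all large $m$. Below, $\delta>0$ is as small as we wish, and the in-degree distributions are chosen accordingly.

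\emph{Case $k\ge3$.} Use no blind pattern, and use all the others equally often. By \eqref{eq:surj} with $\mu=k$, the number of tables is at least
\[
\bigl((2k)^k-k\bigr)^m\,(km)!\;e^{(\sigma(k)-\delta)m}.
\]
We have
\[
e^{\sigma(k)}=\frac{e^\rho-1}{\rho^k}=\frac{(1+\tau_0)^k}{\tau_0\,k^k},
\qquad
\frac{(km)!}{m!\,((k-1)m)!}=\Bigl(\frac{k^k}{(k-1)^{k-1}}\Bigr)^m e^{o(m)}.
\]
After division by $m!$, this leaves $((k-1)m)!\,\Lambda_k^m\,e^{-\delta m-o(m)}$, as required.

\emph{Case $k=2$.} Here we cannot afford to exclude blind nodes. Use the following frequencies, divided equally among the patterns in each column.
\[
\begin{array}{lcccc}
\toprule
&\text{blind}&\text{two $\Lm$-edges}&\text{one edge each way}&\text{two $\Rm$-edges, not blind}\\
\midrule
\text{number of patterns}&2&4&8&2\\
\text{fraction of nodes}&0.04&0.26&0.55&0.15\\
\bottomrule
\end{array}
\]
There are $0.93m$ $\Rm$-edges, of which we flag $0.056m$. The mean in-degree is then $0.056/0.04=1.4$ for blind nodes and $1.944/0.96=2.025$ for the others.

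Choose the patterns, then the flags, then the targets of the flagged and of the unflagged edges. By \eqref{eq:surj}, the number of tables is at least $(m!)^2e^{(h_1+h_2+h_3+h_4-\delta)m}$, where
\begin{align*}
h_1&=0.04\ln\tfrac2{0.04}+0.26\ln\tfrac4{0.26}+0.55\ln\tfrac8{0.55}+0.15\ln\tfrac2{0.15}>2.7281,\\
h_2&=0.056\ln\tfrac{0.93}{0.056}+0.874\ln\tfrac{0.93}{0.874}>0.2116,\\
h_3&=0.056\ln0.056+1.944\ln1.944>1.1308,\\
h_4&=0.04\,\sigma(1.4)+0.96\,\sigma(2.025)>0.4261 .
\end{align*}
The term $h_3$ comes from $(0.056m)!\,(1.944m)!=(m!)^2e^{h_3m+o(m)}$. In $h_4$, the minima are attained near $y=0.7155$ and $y=1.627$, and they satisfy $\sigma(1.4)>0.5128$ and $\sigma(2.025)>0.4225$. The sum of the four terms exceeds $4.4966$, while $\ln89.7<4.4965$.
\end{proof}

\section{Results}\label{sec:results}

\noindent\textbf{Theorem~\ref{th:main}.} For every $k\ge2$ there is $\varepsilon>0$ such that, for every computable $f$ and all large $m$, $\Sigma(k,m)>f(S(m+\lfloor\varepsilon m/\ln m\rfloor,k))$. For $k=2$ one can take $\varepsilon=1/100$.

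\begin{proof}
By Lemmas~\ref{lem:state} and~\ref{lem:symbol} we can take $\lst<\lsy$. Choose $\varepsilon>0$ with $(k-1)\varepsilon<\ln(\lsy/\lst)$. For $k=2$ we have $\ln(89.7/88.8)>0.01$, so $\varepsilon=1/100$ is allowed.

List the admissible tables, up to isomorphism, by increasing size. Define $\varphi(j)$ by running the $j$-th table, read by states, on the blank tape and applying $f$ to its number of steps if it halts. Then $\varphi$ is partial computable. Let $c$ be the constant of Theorem~\ref{th:reading}, and put
\[
n=m+\lfloor\varepsilon m/\ln m\rfloor,\qquad m'=m-\lceil\log_2m\rceil-c.
\]
By Lemma~\ref{lem:trim}, there is $j\le A(n)$ with $\varphi(j)=f(S(n,k))$. For large $m$,
\[
\frac{A(n)}{B(m')}\le(kn)^{(k-1)(n-m')}\,\frac{\lst^{\,n}}{\lsy^{\,m'}}
=\exp\Bigl(\bigl((k-1)\varepsilon-\ln(\lsy/\lst)\bigr)m+o(m)\Bigr)<1 .
\]
So $j\le B(m')$, and Theorem~\ref{th:reading} gives $\Sigma(k,m)>\varphi(j)=f(S(n,k))$.
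\end{proof}

\noindent\textbf{Theorem~\ref{th:rate}.} For every $k\ge2$, the least $n$ with $S(n,k)\ge S(k,m)$ is $m+\Theta(m/\log m)$.

\begin{proof}
The lower bound is Theorem~\ref{th:main} with $f$ the identity. The upper bound follows by the method of Ben-Amram and Petersen \cite{BP}, which we spell out.

Take states $p_1,\dots,p_r$ that all move right and leave the tape unchanged. On the blank, $p_i$ goes to $p_{i+1}$. On a symbol $a\ne0$, it goes to $p_{g(i,a)}$, where $g(i,a)\in\{1,\dots,r\}$ is arbitrary. The state $p_{r+1}$ belongs to a fixed $k$-symbol program, which keeps its data to the left.

This program writes $1\,0^i\,a$, followed by blanks, and starts $p_1$ two cells to the right of the leading $1$. When control comes back, the number of blanks between $a$ and the head is $r$ if $i=0$. It is $r+1-g(i,a)$ if $1\le i\le r$. So the program learns $r$ and then all of $g$. A machine with $r+O(1)$ states can in this way recover any chosen number $j\le r^{(k-1)r}$.

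Now read tables by symbols, with the root as the blank. Every machine with $k$ states and $m$ symbols has the same run as an accessible table with at most $m$ nodes. Up to isomorphism, the number of these is at most
\[
\sum_{s\le m}\frac{(2ks+1)^{ks}}{(s-1)!}\le m^{(k-1)m}e^{O(m)}.
\]
This is at most $r^{(k-1)r}$ for $r=m+\lceil Cm/\ln m\rceil$, if $C$ is large enough. List these tables by increasing size, and let $j$ be the position of a champion. The program recovers $j$ and simulates that table until it halts, taking at least $S(k,m)$ steps.
\end{proof}

\end{document}
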